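\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\BB}{\mathbf{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\Wbar}{\overline{W}}
\newcommand{\Dec}{\mathrm{Dec}}
\newcommand{\Hom}{\mathrm{Hom}}

\title{Smooth $\infty$-groups -- Finite-dimensional presentations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine which $\infty$-groups in the $\infty$-topos over smooth manifolds are presented by finite-dimensional Kan simplicial manifolds. They are exactly those whose homotopy sheaves are subquotients of manifolds. No atlas, Lie algebra, truncation or countability is assumed.

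It follows that for groups the stalkwise Kan condition is, up to equivalence, as strong as the submersive one. For connected stacks this answers a question of Nikolaus, Schreiber and Stevenson. For general stacks the stalkwise condition forces every isotropy $\infty$-group to be Lie, although the stack need not be geometric. We also deduce that Lie $\infty$-groups are closed under subobjects, quotients, extensions and all finite limits, and we characterize the principal $\infty$-bundles over manifolds that have finite-dimensional presentations. Lie's third theorem for $L_\infty$-algebras, due to Rogers and Wolfson, is a special case.
\end{abstract}

\tableofcontents

\section{Overview}

The structure groups of higher gauge theory are usually defined by universal constructions in the $\infty$-topos $\HH$ of smooth $\infty$-stacks: as homotopy fibers, as extensions, as automorphisms of some object. Differential geometry becomes available once such a group has a presentation by finite-dimensional manifolds. The universal constructions do not supply one, since manifolds lack the necessary limits and quotients.

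In \cite{NSS} every smooth $\infty$-group is presented by a sheaf of simplicial groups, and every principal $\infty$-bundle by a stalkwise Kan simplicial sheaf. That article asks what it means intrinsically for an $\infty$-stack to have a presentation which is both stalkwise Kan and degreewise a manifold, and whether this is a condition of geometricity (Section 2.2 there). It also asks which $\infty$-groups and which principal $\infty$-bundles have such presentations (Section 4.2 there).

Call a sheaf on manifolds \emph{finite-dimensional} if it is a quotient of a subsheaf of a manifold. This condition is very weak: the subsheaf and the equivalence relation are arbitrary. We prove the following statements.
\begin{enumerate}
\item A smooth $\infty$-group $G$ is Lie, meaning that $\BB G$ is presented by a reduced simplicial manifold whose horn maps are surjective submersions, if and only if all sheaves $\pi_nG$ are finite-dimensional. This holds as soon as $G$ or $\BB G$ is presented by a stalkwise Kan simplicial manifold (Theorem \ref{main}).
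\item Lie $\infty$-groups are closed under subobjects, quotients, extensions and finite limits, with no transversality hypothesis. All isotropy $\infty$-groups of a stalkwise Kan simplicial manifold are Lie (Corollaries \ref{closure} and \ref{isotropy}).
\item A $G$-principal $\infty$-bundle over a non-empty manifold is presented by a stalkwise Kan simplicial manifold if and only if $G$ is Lie. It then has a presentation by a submersive fibration (Theorem \ref{bundles}).
\end{enumerate}
The first statement is a representability theorem whose hypothesis can be read off from long exact sequences. The other two follow from it. In Section \ref{models} we apply it to Lie integration and show that its hypotheses are needed. In particular the stalkwise Kan condition does not imply geometricity for disconnected stacks. We do not characterize the geometric ones among those.

\medskip

We indicate how this relates to earlier work. Lie $\infty$-groups were introduced by Henriques \cite{Henriques}. He integrated $L_\infty$-algebras to simplicial Banach manifolds, and showed that the homotopy sheaves of these are quotients of Lie groups by finitely generated subgroups. Finite-dimensional presentations were then constructed for particular classes of groups: by Schommer-Pries \cite{SP} for central extensions such as the string 2-group, by Wolfson \cite{Wolfson} for higher extensions, and by Rogers and Wolfson \cite{RW} for the integration of any $L_\infty$-algebra of finite type. The presentations that we build are locally minimal in the sense introduced in \cite{RW}. Their construction uses the $k$-invariants of the given $L_\infty$-algebra and \'etale hypercovers obtained from stratified spaces. Ours needs neither. Pridham \cite{Pridham} identified geometric $n$-stacks, which come with smooth atlases by definition, with hypergroupoids. Here the existence of an atlas is part of the conclusion.

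In degree zero our result has two ancestors. One is Yamabe's theorem on arcwise connected subgroups of Lie groups \cite{Yamabe}. The other is Simpson's theory of presentable group sheaves in algebraic geometry \cite{Simpson}, designed to give a class of homotopy sheaves closed under kernels, cokernels and extensions. The idea of moving a problem to a generic point by translation goes back to Weil \cite{Weil}. The normalization that we apply to degenerate simplices is Moore's algorithm for simplicial groups, see \cite{May}.

In summary, the constructions cited above start from a group already given by Lie-theoretic data. We start from an arbitrary group object of $\HH$ and obtain a necessary and sufficient condition.

\section{Presentations of smooth $\infty$-stacks}

We fix conventions and collect some elementary facts about sheaves.

\subsection{By simplicial manifolds}

Manifolds are smooth, Hausdorff and paracompact. They may have any number of components, but the dimensions of these are required to be bounded. Second countable manifolds are treated in Section \ref{countability}. We write $\HH$ for the $\infty$-topos of sheaves on manifolds with open covers. It is presented by simplicial (pre)sheaves and stalkwise weak equivalences, the stalks being the germs at $0\in\RR^k$, $k\ge0$; see \cite[Section 4.2]{NSS}. A \emph{smooth $\infty$-group} is a group object $G$ of $\HH$. Its homotopy sheaves at the unit are denoted $\pi_nG$.

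\begin{definition}
For a simplicial sheaf $X$ write $\Lambda^m_kX=\Hom(\Lambda^k[m],X)$. We say that $X$ is
\begin{itemize}
\item \emph{locally Kan} if all horn maps $X_m\to\Lambda^m_kX$ are epimorphisms, equivalently if its stalks are Kan complexes;
\item a \emph{Lie $\infty$-groupoid} if all horn maps are surjective submersions of manifolds;
\item a \emph{Lie $\infty$-group} if in addition $X_0=*$, and a \emph{Lie $n$-group} if moreover the horn maps are isomorphisms for $m>n$.
\end{itemize}
A smooth $\infty$-group $G$ \emph{is Lie} if $\BB G$ is presented by a Lie $\infty$-group. A map of Lie $\infty$-groupoids is a \emph{submersive fibration} if its degree zero component and its relative horn maps are surjective submersions.
\end{definition}

Submersive fibrations are closed under composition and pullback \cite{Henriques,NSS}. For a reduced simplicial manifold, the sheaves $\Lambda^m_kX$ are manifolds as soon as the horn maps in degrees below $m$ are surjective submersions \cite[Corollary 2.5]{Henriques}. This only involves the levels of $X$ below $m$.

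\subsection{Finite-dimensional sheaves and \'etale maps}

A \emph{plot} of a sheaf $S$ is a map $P:V\to S$ from a manifold, and a \emph{point} is a map $*\to S$. Our sheaves need not be concrete. Formulas such as $P(v)=P'(g(v))$ with a variable $v$ always denote equalities of plots, which is stronger than equality at each point.

\begin{definition}
A sheaf $S$ is \emph{finite-dimensional} if it is a quotient of a subsheaf of a manifold.
\end{definition}

Subsheaves and quotients of finite-dimensional sheaves are finite-dimensional. Suppose that the manifold in the definition has dimension at most $d$. Lifting a plot $P:V\to S$ locally to it, we find near each point of $V$ a smooth map $F$ to $\RR^d$ such that
\begin{equation}\label{coord}
F\circ a=F\circ b\quad\Longrightarrow\quad P\circ a=P\circ b
\end{equation}
for all smooth maps $a,b$ into the domain of $F$. We call $F$ \emph{coordinates} for $P$.

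\begin{observation}\label{obs}
Let $\mathcal Y\in\HH$ be presented by a locally Kan simplicial sheaf $Y$ with finite-dimensional levels. Then $\pi_0\mathcal Y$ and all $\pi_n(\mathcal Y,y)$, for points $y:*\to\mathcal Y$, are finite-dimensional.
\end{observation}
\begin{proof}
The sheaf $\pi_0\mathcal Y$ is a quotient of $Y_0$, and $y$ lifts to a point of $Y_0$. As the stalks are Kan complexes, $\pi_n(\mathcal Y,y)$ is a quotient of the subsheaf of $Y_n$ of simplices with all faces degenerate at that point.
\end{proof}

\begin{definition}
A map of sheaves $S'\to S$ is \emph{\'etale} if for every germ of a plot $P:(V,v)\to S$, each lift of the point $P(v)$ to $S'$ extends to a unique lift of the germ.
\end{definition}

\'Etale maps are closed under composition and pullback. An \'etale map is an epimorphism precisely if it is surjective on points. Between manifolds the \'etale maps are the local diffeomorphisms.

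\begin{lemma}\label{etale}
Let $S\to V$ be \'etale, with $V$ a manifold. If $V$ is a point, then $S$ is constant. If $S$ is a subsheaf of a manifold, then $S$ is a manifold.
\end{lemma}
\begin{proof}
Let $\tilde S\to V$ be the \'etal\'e space of the sheaf of local sections of $S$ over $V$. It is a possibly non-Hausdorff manifold. Evaluation $\tilde S\to S$ is bijective on points, and both sides are \'etale over $V$. So it is bijective on all stalks. This gives the first claim. In the second case $\tilde S$ injects continuously into a manifold and is therefore Hausdorff. It is paracompact since it inherits a Riemannian metric from $V$.
\end{proof}

\section{Presentation of smooth $\infty$-groups}

\begin{theorem}\label{main}
For a smooth $\infty$-group $G$ the following are equivalent.
\begin{enumerate}
\item Every $\pi_nG$ is finite-dimensional.
\item For every $n$ there is an \'etale homomorphism $L_n\to\pi_nG$ from a simply connected Lie group.
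\item $\BB G$ is presented by a Lie $\infty$-group $X$.
\item $\BB G$ is presented by a locally Kan simplicial manifold.
\item The stack underlying $G$ is presented by a locally Kan simplicial manifold.
\end{enumerate}
In this case $X$ can be chosen with
\[
\dim X_m=\sum_{j=1}^m\binom mj\dim L_{j-1}\,,
\]
and to be a Lie $(n+1)$-group if $G$ is $(n-1)$-truncated, $n\ge1$.
\end{theorem}

Observation \ref{obs} shows that 4 and 5 each imply 1, and 3 clearly implies 4. We prove $1\Leftrightarrow2$ in Section \ref{sheavesofgroups}. The implication $2\Rightarrow3$ occupies Sections \ref{degenerate} and \ref{construction}, and $3\Rightarrow5$ is proved at the end of the latter.

\subsection{Sheaves of groups}\label{sheavesofgroups}

\begin{proposition}\label{groups}
A sheaf of groups $Q$ is finite-dimensional if and only if there is an \'etale homomorphism $L\to Q$ from a simply connected Lie group.
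\end{proposition}

Given such a homomorphism, its translates form an \'etale epimorphism onto $Q$ from a disjoint union of copies of $L$. So the condition is sufficient. For the converse, let $Q$ have coordinates in $\RR^d$ as in \eqref{coord}. We first find a chart for plots at generic points. Then we show that a plot at a singular point is no worse than some other plot at a generic point.

Call a plot $\varphi:U\to Q$, with $U$ non-empty of dimension $r$, \emph{irredundant} if on no non-empty open subset does it factor through a plot of dimension less than $r$. Open restrictions and translates of irredundant plots are irredundant.

\begin{lemma}\label{irr}
\begin{enumerate}
\item Irredundant plots have dimension at most $d$.
\item If an irredundant plot factors as $\psi\circ f$, then $f$ is an immersion on a dense open set.
\item Every plot with non-empty domain factors, on some non-empty open set, through an irredundant plot.
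\end{enumerate}
\end{lemma}
\begin{proof}
A smooth map has locally constant rank on a dense open set. Near a point of this set, where the rank is $k$, it is a submersion onto a $k$-dimensional submanifold. This gives 2. Applied to coordinates $F$ for a plot $\varphi$, it gives $F=F\circ\pi$ locally, with $\pi$ a projection onto a slice of dimension $k\le d$. Then $\varphi=\varphi\circ\pi$ by \eqref{coord}, which gives 1. For 3, among the factorizations $\psi\circ f$ on non-empty open sets take one in which $\psi$ has least dimension. After shrinking, $f$ has constant rank, so it is a submersion by minimality. The restriction of $\psi$ to the image of $f$ is irredundant, again by minimality.
\end{proof}

Fix an irredundant plot $\varphi:U\to Q$ of the largest possible dimension $r$. A \emph{unit germ} is a germ of a plot whose value at the base point is the unit of $Q$. For unit germs write $\alpha\prec\beta$ if $\alpha=\beta\circ g$ for a base point preserving smooth germ $g$. This relation is transitive, and it is preserved by pointwise inversion. A plot $P$ and a point $v$ of its domain determine two unit germs at $v$:
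\[
\lambda(P,v)=P(v)^{-1}P(-)\,,\qquad \rho(P,v)=P(-)P(v)^{-1}\,.
\]

\begin{lemma}\label{generic}
Let $P:V\to Q$ be a plot. For all $(u_0,v_0)$ in a dense open subset of $U\times V$ there is a smooth $U$-valued germ $\mu$ at $(u_0,v_0)$ with
\[
\varphi(u)P(v)=\varphi(\mu(u,v))P(v_0)\,,\qquad \mu(u,v_0)=u\,.
\]
In particular $\rho(P,v_0)\prec\lambda(\varphi,u_0)$.
\end{lemma}
\begin{proof}
By Lemma \ref{irr}, every non-empty open subset of $U\times V$ contains a product of non-empty open sets on which $\varphi(u)P(v)=\psi(F(u,v))$ with $\psi$ irredundant. So $\dim\psi\le r$. For fixed $v$ this formula factors $\varphi$ through a translate of $\psi$. Hence $\partial_uF$ is injective at some point, and $\dim\psi=r$. Thus the set of points near which we have such a factorization with $\partial_uF$ invertible is open and dense. At such a point $(u_0,v_0)$ define $\mu$ by $F(\mu(u,v),v_0)=F(u,v)$. The last claim follows by setting $u=u_0$.
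\end{proof}

\begin{lemma}\label{singular}
For every unit germ $\alpha$ there is a plot $P:O\to Q$, with $O$ non-empty, such that $\alpha\prec\rho(P,v)$ for all $v\in O$.
\end{lemma}
\begin{proof}
Represent $\alpha$ by a plot $A$ on a ball $V$ centered at $0$, and put
\[
P_j(v_1,\dots,v_j)=A(v_j)\cdots A(v_1)\,,\qquad 0\le j\le d+1\,.
\]
Then $P_j$ is the restriction of $P_{d+1}$ to $V^j\times\{0\}$. After shrinking $V$ we have coordinates $F:V^{d+1}\to\RR^d$ for $P_{d+1}$. Let $F_j$ be the restriction of $F$ to $V^j\times\{0\}$, and let $k_j$ be the maximal rank of $F_j$. Since $0=k_0\le k_1\le\dots\le k_{d+1}\le d$, we have $k_j=k_{j+1}$ for some $j$.

Let $O\subset V^j$ be the open set where $F_j$ has rank $k_j$, and let $v\in O$. Then $F_{j+1}$ attains its maximal rank at $(v,0)$. So it maps a neighborhood of $(v,0)$ onto a $k_j$-dimensional submanifold, and $F_j$ is a submersion to this submanifold at $v$. Hence there is a germ $g:(V,0)\to(O,v)$ with $F_j(g(w))=F_{j+1}(v,w)$. By \eqref{coord} we get $P_j(g(w))=A(w)P_j(v)$. This says that $\alpha=\rho(P_j,v)\circ g$.
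\end{proof}

\begin{lemma}\label{existence}
There is a non-empty open set $U_1\subset U$ such that $\alpha\prec\lambda(\varphi,u)$ for all $u\in U_1$ and all unit germs $\alpha$.
\end{lemma}
\begin{proof}
Apply Lemma \ref{generic} to the pointwise inverse $\varphi^{-1}$. We obtain non-empty open sets $U_1,U_2\subset U$ with
\[
\lambda(\varphi,v)^{-1}=\rho(\varphi^{-1},v)\prec\lambda(\varphi,u)\qquad\text{for all }u\in U_1,\ v\in U_2\,.
\]
Given $\alpha$, choose $P:O\to Q$ for $\alpha^{-1}$ by Lemma \ref{singular}. By Lemma \ref{generic} there are $v\in U_2$ and $w\in O$ with $\rho(P,w)\prec\lambda(\varphi,v)$. Then $\alpha^{-1}\prec\lambda(\varphi,v)$, and so $\alpha\prec\lambda(\varphi,v)^{-1}\prec\lambda(\varphi,u)$ for all $u\in U_1$.
\end{proof}

\begin{lemma}\label{uniqueness}
The restriction of $\varphi$ to some non-empty open set is \'etale.
\end{lemma}
\begin{proof}
On $U_1$ lifts of germs exist by Lemma \ref{existence}, so it remains to arrange uniqueness. Let $W\subset U_1$ be open and non-empty. Lemma \ref{generic}, applied to $\varphi|_W$ in both factors, gives non-empty open sets $W',W''\subset W$, a point $c$ of $Q$ and a map $\mu:W'\times W''\to W$ with
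\begin{equation}\label{mult}
\varphi(u)\varphi(v)=\varphi(\mu(u,v))\,c
\end{equation}
and with $\partial_u\mu$ invertible. By Lemma \ref{irr}.2 we may shrink $W'$ and $W''$ so that $\partial_v\mu$ is invertible too.

We claim that $W''$ is \emph{rigid}: a smooth map $a$ into $W''$ with $\varphi\circ a$ constant is locally constant. Otherwise there is a curve $\gamma$ in $W''$ with $\gamma'(0)\ne0$ and $\varphi\circ\gamma$ constant. Choose a hypersurface $\Sigma\subset W'$ such that $(u,t)\mapsto\mu(u,\gamma(t))$ is a local diffeomorphism at some point of $\Sigma\times\{0\}$. By \eqref{mult} its composite with $\varphi$ does not depend on $t$. So on an open set $\varphi$ factors through the $(r-1)$-dimensional $\Sigma$, a contradiction.

Now run the construction again, starting from a rigid $W$. Let $a,b$ be germs of maps into $W''$, with the same value $v$ at the base point and with $\varphi\circ a=\varphi\circ b$. Fix $u\in W'$. The implicit function theorem gives a germ $x$ through $u$ with $\mu(x,a)=\mu(u,v)$. By \eqref{mult},
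\[
\varphi(\mu(x,b))=\varphi(x)\varphi(b)c^{-1}=\varphi(x)\varphi(a)c^{-1}=\varphi(\mu(u,v))
\]
is constant. Rigidity gives $\mu(x,b)=\mu(u,v)=\mu(x,a)$. Since $\partial_v\mu$ is invertible, $a=b$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{groups}]
By Lemma \ref{uniqueness}, the functor sending a germ of a pointed manifold to the group of unit germs on it is represented by some $(U,u)$. So $(U,u)$ is a local Lie group, hence the germ of a simply connected Lie group $L$. We obtain an \'etale plot $\theta$ on a neighborhood of $1\in L$ such that $\theta(xy)=\theta(x)\theta(y)$ near $(1,1)$.

By the monodromy principle \cite[Chapter II]{Chevalley}, the values of $\theta$ at points near $1$ extend to a homomorphism of abstract groups $\chi:L\to Q(*)$. The plots $y\mapsto\chi(x)\theta(x^{-1}y)$, defined near the points $x\in L$, agree on overlaps. They glue to an \'etale map $L\to Q$. The identity $\chi(x)\theta(y)\chi(x)^{-1}=\theta(xyx^{-1})$ of germs in $y$ holds for $x$ near $1$. It then holds for all $x$, as such elements generate $L$. Hence $L\to Q$ is a homomorphism.
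\end{proof}

\begin{corollary}\label{structure}
\begin{enumerate}
\item A finite-dimensional sheaf of groups $Q$ has a normal subsheaf $Q^\circ\cong L/D$, with $L$ a simply connected Lie group, such that $D$ and $Q/Q^\circ$ are constant sheaves. If $Q$ is abelian, $L$ is a vector space.
\item If $Q'\to Q\to Q''$ is an exact sequence of sheaves of groups, and $Q'$ and $Q''$ are finite-dimensional, then so is $Q$.
\end{enumerate}
\end{corollary}
\begin{proof}
For 1, let $Q^\circ$ be the image of $L\to Q$. The kernel is \'etale over the point, hence constant by Lemma \ref{etale}. The subsheaf $Q^\circ$ is generated by the unit germs, so it is normal, and $Q$ is the coproduct of its cosets.

For 2, we may pass to images and assume that the sequence is short exact. Choose epimorphisms $Y'\to Q'$ and $Y''\to Q''$ from manifolds. After replacing $Y''$ by an open cover, the second lifts to $Q$. Multiplication then gives an epimorphism $Y'\times Y''\to Q$.
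\end{proof}

\subsection{Cohomology near the degenerate simplices}\label{degenerate}

We will build $X$ one level at a time. Local choices are free, except that a single manifold has to contain all degenerate simplices. The next proposition removes the obstruction to this.

Let $m\ge2$, and consider an $m$-truncated simplicial manifold with levels $X_0,\dots,X_{m-1},Z$. Write $\sigma_i:X_{m-1}\to Z$, $0\le i<m$, for the top degeneracies. Their images $A_i$ are retracts of $Z$, hence closed. Put $A=\bigcup_iA_i$. We will use the simplicial identities
\begin{equation}\label{identities}
d_{i+1}\sigma_i=\mathrm{id}\,,\qquad d_{i+1}\sigma_j=s_jd_i\,,\qquad \sigma_is_j=\sigma_js_{i-1}\qquad(j<i)\,.
\end{equation}

\begin{proposition}\label{nbhd}
Let $K$ be a smooth $\infty$-group with $\pi_0K$ trivial and all $\pi_jK$ finite-dimensional. If $c\in\pi_0\HH(Z,K)$ satisfies $\sigma_i^*c=1$ for all $i$, then $c$ is trivial on an open neighborhood of $A$.
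\end{proposition}
\begin{proof}
For a contravariant functor $h$ from manifolds to groups, let $\hat h$ be the colimit of $h(N)$ over the open neighborhoods $N$ of $A$. Let $h^\natural\subset\hat h$ be the intersection of the kernels of the maps $\sigma_i^*$. Say that $h$ is \emph{good} if $h^\natural$ is trivial. We must show that $\pi_0\HH(-,K)$ is good.

\emph{Extensions.} Define $p_i:\hat h\to\hat h$ by $p_i(c)=(d_{i+1}^*\sigma_i^*c)^{-1}c$. By \eqref{identities} we have $\sigma_i^*p_i(c)=1$, and if $\sigma_j^*c=1$ for some $j<i$ then $\sigma_j^*p_i(c)=1$. So $p=p_{m-1}\circ\dots\circ p_0$ is a retraction of sets $\hat h\to h^\natural$, natural in $h$.

Suppose that $h'\to h\to h''$ is exact, with $h'$ and $h''$ good, and let $c\in h^\natural$. Its image in $\hat h''$ is trivial, so $c$ comes from some $c'\in\hat h'$. Then $c=p(c)$ comes from $p(c')=1$. Hence $h$ is good.

\emph{Constant coefficients.} Let $h=H^n(-;C)$ with $C$ a constant abelian sheaf. As $Z$ is paracompact, $\hat h$ is the sheaf cohomology $H^n(A;C)$, see \cite[II.10]{Bredon}. Put $A_{<i}=\bigcup_{j<i}A_j$. By \eqref{identities}, the retraction $\sigma_id_{i+1}$ of $Z$ onto $A_i$ maps $A_j$ into itself for $j<i$. So it retracts $A_{<i}$ onto $A_{<i}\cap A_i$. The connecting maps of the Mayer--Vietoris sequence for the closed sets $A_{<i}$ and $A_i$ therefore vanish, and
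\[
H^n(A_{<i}\cup A_i;C)\to H^n(A_{<i};C)\oplus H^n(A_i;C)
\]
is injective. By induction on $i$, $h$ is good.

\emph{Finite-dimensional coefficients.} Let $Q$ be abelian and finite-dimensional, and let $n\ge1$. With the notation of Corollary \ref{structure} we have exact sequences
\begin{gather*}
H^n(-;L)\to H^n(-;Q^\circ)\to H^{n+1}(-;D)\,,\\
H^n(-;Q^\circ)\to H^n(-;Q)\to H^n(-;Q/Q^\circ)\,.
\end{gather*}
Here $L$ is a vector space, so $H^n(-;L)=0$ by partitions of unity. Thus $H^n(-;Q)$ is good.

\emph{The general case.} Let $K_n$ be the $n$-connective cover of $K$, so that $K_1=K$. For $n\ge1$ the sheaf $\pi_nK$ is abelian, and the fiber sequence of groups $K_{n+1}\to K_n\to\BB^n\pi_nK$ gives an exact sequence
\[
\pi_0\HH(-,K_{n+1})\to\pi_0\HH(-,K_n)\to H^n(-;\pi_nK)\,.
\]
Open subsets of $Z$ have homotopy dimension at most $\dim Z$ \cite[Theorem 7.2.3.6]{Lurie}. So $\pi_0\HH(-,K_n)$ is trivial on them for $n>\dim Z$. Descending induction on $n$ finishes the proof.
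\end{proof}

\subsection{Construction of the simplicial manifold}\label{construction}

Let $G$ satisfy condition 2 of Theorem \ref{main}, and put $Q_n=\pi_nG$.

We strictify $G$ as in \cite[Section 3.5]{NSS}. On connected manifolds, represent the functor $U\mapsto B(\HH(U,G))$ by a presheaf of reduced simplicial sets and take Kan's loop group. Extend to all manifolds by taking products over components. This gives a presheaf $\cG$ of simplicial groups with natural equivalences $\cG(U)\simeq\HH(U,G)$. The presheaf $B=\Wbar\cG$ of reduced Kan complexes presents $\BB G$.

Let $S_n\subset\cG_n$ be the subgroup of elements with all faces trivial, with $S_0=\cG_0$. It acts on $B_{n+1}=\cG_n\times B_n$ by left multiplication on the first factor. The following facts are immediate from the formulas for $\Wbar$ in \cite[\S21]{May}. The fillers of a given map $\partial\Delta[m]\to B(U)$, if there are any, form a torsor under $S_{m-1}(U)$. Two fillers are homotopic relative to the boundary precisely if they differ by an element that is trivial in $\pi_{m-1}\cG(U)$.

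We construct inductively a simplicial manifold $X$ with $X_0=*$ and a map $f:X\to B$, given by elements $f_j\in B_j(X_j)$. Suppose that both are defined in degrees below $m$. Let
\begin{itemize}
\item $Z_m\subset\Hom(\partial\Delta[m],X)$ be the subsheaf of those boundaries $z$ for which $f(z)$ locally has a filler in $B$;
\item $E_m$ be the sheaf associated with the presheaf of pairs consisting of a boundary $z$ and a homotopy class, relative to the boundary, of fillers of $f(z)$.
\end{itemize}
Then $E_m\to Z_m$ is a $Q_{m-1}$-torsor. Extending $X$ and $f$ to degree $m$ produces a map $X_m\to E_m$. The inductive hypotheses are:
\begin{itemize}
\item[$(a_m)$] for each $k$, the map $Z_m\to\Lambda^m_kX$ is a surjective local diffeomorphism of manifolds;
\item[$(b_m)$] the map $X_m\to E_m$ is an \'etale epimorphism.
\end{itemize}
Together they imply that $X_m\to\Lambda^m_kX$ is a surjective submersion. Indeed, each of the maps $X_m\to E_m\to Z_m\to\Lambda^m_kX$ is surjective on points and lifts germs through any prescribed point.

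\begin{lemma}\label{stepa}
If $(a_j)$ and $(b_j)$ hold for $1\le j<m$, then $(a_m)$ holds.
\end{lemma}
\begin{proof}
For $m=1$ both sides are the point. Let $m\ge2$. The horn maps in lower degrees are surjective submersions, so $\Lambda^m_kX$ is a manifold. A horn $h$ in $X$ determines the boundary of its missing face. The $k$-th face of any filler of $f(h)$ in $B$ fills the image of that boundary, and its homotopy class does not depend on the filler. This defines a map $\Lambda^m_kX\to E_{m-1}$.

In a Kan complex, a simplex completes a horn to a fillable boundary exactly when it lies in this homotopy class. Hence
\[
Z_m\cong\Lambda^m_kX\times_{E_{m-1}}X_{m-1}\,.
\]
By $(b_{m-1})$ the projection to $\Lambda^m_kX$ is an \'etale epimorphism. Since $Z_m$ is a subsheaf of $X_{m-1}^{m+1}$, it is a manifold by Lemma \ref{etale}.
\end{proof}

Let $\sigma_i:X_{m-1}\to Z_m$ send $x$ to the boundary that $s_ix$ is required to have. It lands in $Z_m$ because $s_if_{m-1}$ is a filler. With these degeneracies, $X_0,\dots,X_{m-1},Z_m$ form an $m$-truncated simplicial manifold. Write $z$ for the tautological boundary parametrized by $Z_m$.

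\begin{lemma}\label{filler}
There are an open set $N_0\subset Z_m$ containing the images of all $\sigma_i$, and a filler $b_0\in B_m(N_0)$ of $f(z)|_{N_0}$, such that $\sigma_i^*b_0=s_if_{m-1}$ for all $i$.
\end{lemma}
\begin{proof}
For $m=1$ take the degenerate edge. For $m\ge2$ the obstruction to filling $f(z)$ is its class
\[
c\in\pi_{m-1}B(Z_m)\cong\pi_0\HH(Z_m,\Omega^{m-2}G)\,.
\]
This class is locally trivial. So it lies in the subgroup $\pi_0\HH(Z_m,K)$, where $K$ is the connected cover of $\Omega^{m-2}G$. Also $\sigma_i^*c=1$ for all $i$. By Proposition \ref{nbhd} there is a filler $b$ on an open set $N_0$ containing the images of the $\sigma_i$.

We correct $b$ for $i=0,\dots,m-1$ in turn. Suppose that $\sigma_j^*b=s_jf_{m-1}$ for all $j<i$. Let $u\in S_{m-1}(X_{m-1})$ be the unique element with $u\cdot\sigma_i^*b=s_if_{m-1}$. For $j<i$ we have, by \eqref{identities},
\[
s_j^*\sigma_i^*b=s_{i-1}^*\sigma_j^*b=s_js_{i-1}f_{m-2}=s_is_jf_{m-2}=s_j^*(s_if_{m-1})\,,
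\]
so that $s_j^*u=1$. Replace $b$ by $(d_{i+1}^*u)\cdot b$. The required equation now holds for $i$, because $d_{i+1}\sigma_i=\mathrm{id}$. It still holds for $j<i$, because $\sigma_j^*d_{i+1}^*u=d_i^*s_j^*u=1$.
\end{proof}

\begin{lemma}\label{stepb}
If $(a_m)$ holds, then $X$ and $f$ extend to degree $m$ so that $(b_m)$ holds.
\end{lemma}
\begin{proof}
Complete $(N_0,b_0)$ to an open cover $\{N_\alpha\}$ of $Z_m$ with fillers $b_\alpha\in B_m(N_\alpha)$. Choose an \'etale epimorphism $Y\to Q_{m-1}$ from a manifold of dimension $\dim L_{m-1}$. After replacing $Y$ by an open cover, it is represented by some $t\in S_{m-1}(Y)$. Pick $y_0\in Y$. Multiplying $t$ by a constant, we may assume $t(y_0)=1$. Set
\[
X_m=\coprod_\alpha N_\alpha\times Y\,,\qquad f_m|_{N_\alpha\times Y}=t\cdot b_\alpha\,.
\]
The face maps are those of $Z_m$, and the degeneracies are $(\sigma_i,y_0):X_{m-1}\to N_0\times Y$. The simplicial identities follow from those for $Z_m$. The map $f$ respects faces by construction and degeneracies by Lemma \ref{filler}. The filler $b_\alpha$ trivializes the torsor $E_m$ over $N_\alpha$. In this trivialization our map is $N_\alpha\times Y\to N_\alpha\times Q_{m-1}$, an \'etale epimorphism.
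\end{proof}

\begin{proof}[End of the proof of Theorem \ref{main}]
Lemmas \ref{stepa} and \ref{stepb} produce a Lie $\infty$-group $X$ and a map $f:X\to B$. On each stalk $f$ is a map of reduced Kan complexes. By $(b_m)$, every filler in $B$ of the image of a boundary in $X$ is homotopic, relative to the boundary, to the image of a filler in $X$. Taking the trivial boundary shows that $f$ is surjective on $\pi_m$. Taking boundaries with one non-trivial face shows that it is injective on $\pi_{m-1}$. So $X$ presents $\BB G$.

The horn maps in degree $j$ have relative dimension $\dim L_{j-1}$. The simplex $\Delta[m]$ is obtained from its initial vertex by filling $\binom mj$ horns of dimension $j$, for $1\le j\le m$. This gives the formula for $\dim X_m$.

Suppose that $G$ is $(n-1)$-truncated and $m>n$. Then the group $K$ in Lemma \ref{filler} and the sheaf $Q_{m-1}$ are trivial. So we may take $N_0=Z_m$ and $Y=*$, which gives $X_m=Z_m=E_m$. The proof of Lemma \ref{stepa} then shows that $X_{m+1}=Z_{m+1}\cong\Lambda^{m+1}_kX$ for all $k$.

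It remains to show $3\Rightarrow5$. Consider the d\'ecalage $\Dec_0X\to X$ of a Lie $\infty$-group, with $(\Dec_0X)_m=X_{m+1}$. Its relative horn maps in degree $m$ are horn maps of $X$ in degree $m+1$, so it is a submersive fibration. As $X$ is reduced, $\Dec_0X$ is contractible \cite[Section 3.2]{NSS}. So the fiber is a Lie $\infty$-groupoid presenting $\Omega\BB G\simeq G$.
\end{proof}

\subsection{Second countable presentations}\label{countability}

Let $\Pi$ be the shape functor, left adjoint to the inclusion of constant stacks. It preserves colimits, finite products and connectivity, and it sends a manifold to its homotopy type.

\begin{proposition}
Let $G$ be Lie. Then $\BB G$ is presented by a degreewise second countable Lie $\infty$-group if and only if the homotopy groups of $\Pi\BB G$ are countable.
\end{proposition}
\begin{proof}
The shape of a degreewise second countable simplicial manifold is a countable colimit of countable CW complexes. So the condition is necessary.

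For the converse write $Q_n^\circ=L_n/D_n$, and let $G_n$ be the $n$-connective cover of $G$. The fiber sequence
\[
\BB G_{n+1}\to\BB G_n\to\BB^{n+1}Q_n
\]
exhibits the middle term as the quotient of the fiber by an action of $\BB^nQ_n$. It is therefore preserved by $\Pi$. The space $\Pi Q_n$ has $\pi_0=Q_n/Q_n^\circ$ and $\pi_1=D_n$. Its higher homotopy groups are those of $L_n$, which are countable. The space $\Pi\BB G_{n+1}$ is $(n+1)$-connected. So if $\Pi\BB G_n$ has countable homotopy groups, the long exact sequence shows first that $Q_n/Q_n^\circ$ and $D_n$ are countable, and then that $\Pi\BB G_{n+1}$ has countable homotopy groups. By induction this holds for all $n$.

In Lemma \ref{stepb} we can now take $Y$ second countable, with $Y\to Q_{m-1}$ having countable fibers. If $Z_m$ is second countable, we can also take the cover $\{N_\alpha\}$ countable. Then $X_m$ is second countable and $X_m\to E_m$ has countable fibers. Hence $Z_{m+1}$ has a local diffeomorphism with countable fibers to a second countable manifold. It therefore has countably many components and, being paracompact, is second countable.
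\end{proof}

\section{Presentation of structures}

We apply Theorem \ref{main} to constructions that do not exist at the level of simplicial manifolds.

\subsection{Limits, quotients and extensions}

The 1-category of Lie $\infty$-groupoids lacks pullbacks, even along fibrations, and so it is only an incomplete category of fibrant objects \cite{RZ,Zeng}. For groups this defect disappears in $\HH$.

\begin{corollary}\label{closure}
\begin{enumerate}
\item Every finite limit of smooth $\infty$-groups that are Lie is Lie.
\item In a fiber sequence $\BB G'\to\BB G\to\BB G''$ of pointed connected stacks, if two of $G',G,G''$ are Lie then so is the third.
\item Subgroups, truncations and connective covers of a group that is Lie are Lie.
\item Every non-empty locally Kan simplicial subsheaf of a Lie $\infty$-group is equivalent to a Lie $\infty$-group.
\end{enumerate}
\end{corollary}
\begin{proof}
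We check condition 1 of Theorem \ref{main}. For a pullback $G=G_1\times_{G_0}G_2$ of groups there are exact sequences of sheaves of groups
\[
\pi_{n+1}G_0\to\pi_nG\to\pi_nG_1\times\pi_nG_2\,,\qquad n\ge0\,.
\]
So 1 follows from Corollary \ref{structure}.2, and 2 follows in the same way from the long exact sequence. In 3, each homotopy sheaf is a subsheaf of a finite-dimensional one. Finally 4 follows from Observation \ref{obs}.
\end{proof}

\subsection{Isotropy}

\begin{corollary}\label{isotropy}
Let $\mathcal Y$ be a finite limit of stacks, each presented by a locally Kan simplicial sheaf with finite-dimensional levels. Then the automorphism $\infty$-group $\Omega_y\mathcal Y$ of every point $y$ is Lie.
\end{corollary}
\begin{proof}
For a single such stack this is Observation \ref{obs} together with Theorem \ref{main}. Looping commutes with limits, so the general case follows from Corollary \ref{closure}.
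\end{proof}

The levels here may be arbitrarily singular, for instance zero sets of smooth maps or orbit spaces. As an example, let $G$ be Lie and let $T$ be a finite complex. The moduli stack $(\BB G)^T$ of flat $G$-bundles on $T$ is a finite limit of copies of $\BB G$. So the gauge $\infty$-group of every flat bundle is Lie, however singular the moduli stack is at that point.

\subsection{Principal bundles}

In \cite[Section 4.2.3]{NSS} finite-dimensional presentations of principal $\infty$-bundles are obtained when $G$ is a strict simplicial Lie group and $\Wbar G$ satisfies an acyclicity condition. For the total space and its projection the exact condition is as follows.

\begin{theorem}\label{bundles}
Let $G$ be any smooth $\infty$-group and let $P\to M$ be a $G$-principal $\infty$-bundle over a non-empty manifold. The following are equivalent.
\begin{enumerate}
\item $P$ is presented by a locally Kan simplicial manifold.
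\item $G$ is Lie.
\item $P\to M$ is presented by a submersive fibration from a Lie $\infty$-groupoid to $M$.
\end{enumerate}
\end{theorem}
\begin{proof}
Locally $P$ is $M\times G$. So $\pi_0G$ is a subsheaf of $\pi_0P$, and $\pi_nG\cong\pi_n(P,p)$ for $n\ge1$ and any point $p$. Hence $1\Rightarrow2$ by Observation \ref{obs} and Theorem \ref{main}. Clearly $3\Rightarrow1$.

For $2\Rightarrow3$, let $X$ be a Lie $\infty$-group presenting $\BB G$. The classifying map of $P$ is represented by a span $M\leftarrow Y'\to X$ whose left leg is a local acyclic fibration \cite[Section 3.6.2]{NSS}. Choosing local sections degree by degree, we refine $Y'$ by a split hypercover $Y\to M$ whose levels are disjoint unions of open subsets of $M$, as in \cite{DHI}. The horn spaces of $Y$ are again such unions, and its horn maps are surjective local diffeomorphisms. So $Y\to M$ is a submersive fibration. The pullback $Y\times_X\Dec_0X\to Y$ is a submersive fibration as well, and it presents the homotopy fiber $P$ of the classifying map. The composite to $M$ is the required presentation.
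\end{proof}

\section{Models}\label{models}

\subsection{Lie integration}

Let $\mathfrak g$ be a non-negatively graded $L_\infty$-algebra, finite-dimensional in each degree, and let $L$ be the simply connected Lie group integrating $H_0(\mathfrak g)$. Henriques' integration $\int\mathfrak g$ is a reduced Kan simplicial Banach manifold. Restricted to finite-dimensional manifolds, it presents a pointed connected object of $\HH$. By \cite[Theorem 6.4]{Henriques} its first homotopy sheaf is $L$, and for $n\ge2$ there are exact sequences of sheaves
\[
H_{n-1}(\mathfrak g)\to\pi_n\big({\textstyle\int}\mathfrak g\big)\to\pi_n(L)\,.
\]
The left term is a finite-dimensional vector space. The right term is the ordinary homotopy group, regarded as a constant sheaf. By Corollary \ref{structure}.2 and Theorem \ref{main}, $\int\mathfrak g$ is equivalent in $\HH$ to a finite-dimensional Lie $\infty$-group. This recovers the existence statement of Lie's third theorem of Rogers and Wolfson \cite{RW}.

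The argument uses nothing about $\int\mathfrak g$ except its homotopy sheaves. So it applies equally to any simplicial Banach, Fr\'echet or diffeological group, and to any reduced Kan simplicial Banach manifold. Each of these has a finite-dimensional model exactly when its homotopy sheaves are finite-dimensional.

\subsection{The limits of the theorem}

\begin{example}[Connectedness is needed]
Let $C=\RR\vee\RR$ be the pushout of two lines along their origins. The levels of the \v Cech nerve of $\RR\sqcup\RR\to C$ consist of two lines and finitely many points. So $C$ is presented by a locally Kan simplicial manifold.

Suppose that it were presented by a Lie $\infty$-groupoid $Y$. The face maps $Y_1\to Y_0$ are submersions, so germs of plots of $C$ would lift to $Y_0$ through any prescribed point. In particular the germs of both lines would lift through one point $y$ over the origin. But near $y$ the plot $Y_0\to C$ factors through one of the two lines, a contradiction.
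\end{example}

\begin{example}[The Kan condition is needed]
The suspension of $\RR\sqcup*$ is a reduced simplicial manifold, with a point and $m$ lines in degree $m$. It presents $\BB F$, where $F$ is the free sheaf of groups on $\RR$. The plots $(t_1,\dots,t_k)\mapsto[t_1]\cdots[t_k]$ of $F$ are monomorphisms, so they have no coordinates in $\RR^d$ for $d<k$. Thus $F$ is not finite-dimensional and is not Lie.
\end{example}

\begin{example}[The bound on dimension is needed]
Resolve a projectively fibrant simplicial presheaf on Cartesian spaces by a projective cell complex, with an acyclic fibration onto it. The resolution is objectwise Kan and degreewise a coproduct of Cartesian spaces. So if a single level were allowed components of unbounded dimension, every smooth $\infty$-stack would have a locally Kan presentation by manifolds.
\end{example}

\end{document}
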